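\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\zv}{\IZ^\nu}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\imm}{Im}

\begin{document}

\title[Gaps and Fourier Coefficients]{A Short Proof of the Damanik--Goldstein Estimates for the Quasi-Periodic Schr\"odinger Equation}
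\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik and Goldstein proved that for a small analytic quasi-periodic potential on the line with Diophantine frequencies, an exponential bound on the Fourier coefficients gives an exponential bound on the lengths of the labeled spectral gaps, and conversely. We give a short proof of both estimates. The inverse estimate is reduced to the Neumann series for a linear integral equation on the gaps of a periodic approximant. The direct estimate comes from a reduction scheme that halves the perturbation at each step. In both directions, the loss of half of the exponential rate is replaced by an arbitrarily small loss.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of the Main Result}\label{sec.1}

The gap lengths of a periodic Schr\"odinger operator decay roughly as the Fourier coefficients of its potential do; see \cite{Tr, DM, Po}. For quasi-periodic potentials, whose perturbation theory goes back to Dinaburg and Sinai \cite{DS}, this suggests two problems.

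\smallskip

\textsc{Problem 1}\quad\textit{Estimate the lengths of the gaps in terms of the Fourier coefficients.}

\smallskip

\textsc{Problem 2}\quad\textit{Estimate the Fourier coefficients in terms of the lengths of the gaps.}

\smallskip

Two comments are in order.

$(1)$ Damanik and Goldstein \cite{DG1} solved both problems for small analytic potentials. Their theorem underlies the construction of global solutions of the KdV equation with such initial data in \cite{DG2}. For later developments see \cite{DGL, BDGL}.

$(2)$ The periodic estimates just quoted have constants that depend on the period. They do not survive the passage to a quasi-periodic limit, where the gaps may be dense.

\medskip

We turn to the statements. Let $H = -d^2/dx^2 + V$ in $L^2(\IR)$, where
\begin{equation}\label{eq:1V}
V(x) = \sum_{m \in \zv \setminus \{0\}} c(m) e^{2\pi i m\omega x}, \qquad \overline{c(m)} = c(-m), \qquad |c(m)| \le \ve e^{-\kappa_0 |m|}.
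\end{equation}
Here $\kappa_0 > 0$, $|m| = \sum_j |m_j|$, and $\omega \in \IR^\nu$ obeys
\begin{equation}\label{eq:1dioph}
|m\omega| \ge a_0 |m|^{-b_0}, \qquad m \in \zv \setminus \{0\},
\end{equation}
with $0 < a_0 < 1$ and $\nu - 1 < b_0 < \infty$. Since $\nu < b_0 + 1$, we do not list $\nu$ among the parameters on which constants depend.

The gaps are labeled in the standard way, by the rotation number. We recall the following facts from \cite{JM}. For a real nonzero solution of $-\psi'' + V\psi = E\psi$ and for $\lambda > 0$, the limit
\begin{equation}\label{eq:1rho}
\rho(E) = \lim_{x \to \infty} x^{-1} \arg \bigl( \psi(x) - i \lambda^{-1} \psi'(x) \bigr)
\end{equation}
exists and is independent of $\psi$ and $\lambda$. The convergence is uniform over the initial argument in $[0,2\pi]$ and over the hull of $V$. The function $\rho$ is continuous, nondecreasing and unbounded, and it vanishes exactly for $E \le E_0 := \inf \spec H$. It is locally constant exactly off $\spec H$, and there its values have the form $\pi |m\omega|$. For real $\xi \ne 0$ set
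\[
G(\xi) = \{ E : 2\rho(E) = |\xi| \}, \qquad \gamma(\xi) = |G(\xi)|.
\]
The gap with label $m \ne 0$ is the interior of the compact interval $G(2\pi m\omega)$. It may be empty, and in \cite{DG1} it is denoted by $(E^-(k_m), E^+(k_m))$. We write $\gamma_m = \gamma(2\pi m\omega)$ for its length.

\begin{thma}
Assume \eqref{eq:1V} and \eqref{eq:1dioph}.

$(1)$ Let $0 < \kappa_1 < \kappa_0$. There is $\ve_1 = \ve_1(\kappa_0,\kappa_1,a_0,b_0) > 0$ such that for $\ve \le \ve_1$, one has $\gamma_m \le 2\ve e^{-\kappa_1|m|}$ for all $m \ne 0$.

$(2)$ Set $b_1 = 40(b_0+1)$. There are $\ve_2, C_0 > 0$, depending only on $\kappa_0, a_0, b_0$, such that the following holds for $\ve \le \ve_2$ and every $\kappa \ge 0$. If
\[
\Gamma := \sum_{m \ne 0} |m|^{b_1} e^{\kappa |m|} \gamma_m \le C_0^{-1}, \qquad \text{then} \qquad \sum_{m \ne 0} e^{\kappa|m|} |c(m)| \le C_0 \Gamma .
\]
\end{thma}

The main result of \cite{DG1} follows at once. We keep the letter it carries there.

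\begin{thmb}[Damanik--Goldstein]
There are $\ve_0, \ve^{(0)} > 0$, depending only on $\kappa_0, a_0, b_0$, such that the following holds whenever \eqref{eq:1V} and \eqref{eq:1dioph} are satisfied with $\ve \le \ve_0$.

$(1)$ One has $\gamma_m \le 2\ve \exp(-\frac{\kappa_0}{2}|m|)$ for all $m \ne 0$.

$(2)$ If $\gamma_m \le \ve' \exp(-\kappa|m|)$ for all $m \ne 0$, where $\ve' < \ve^{(0)}$ and $\kappa \ge \kappa_0$, then $|c(m)| \le (\ve')^{1/2} \exp(-\frac{\kappa}{2}|m|)$ for all $m \ne 0$.
\end{thmb}

\begin{remark}
$(1)$ In \cite{DG1}, part $(2)$ of Theorem~B is stated for $\kappa > 4\kappa_0$. Theorem~A gives in fact $|c(m)| \le C \ve' e^{-(\kappa - \sigma)|m|}$ for any $0 < \sigma < \kappa_0$, with $C$ and the threshold for $\ve'$ depending also on $\sigma$. The question of reducing the loss in the rate is raised in the introduction of \cite{DGL}.

$(2)$ Theorem~B is derived in \cite{DG1} from a multi-scale analysis of the dual operator, which also describes the Floquet solutions (Theorems~A and~C of that paper). We neither use nor reprove that description. The only results we quote without proof are the above properties of $\rho$ and the classical facts on Hill's equation listed in Section~\ref{sec.2}.
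\end{remark}

Problem~1 has also been studied by KAM methods, starting with Moser and P\"oschel \cite{MP}. Building on Eliasson's scheme \cite{El}, Hadj Amor \cite{HA} proved subexponential decay of the gaps and H\"older continuity of the rotation number. Leguil, You, Zhao and Zhou \cite{LYZZ} obtained every exponential rate below that of the potential, with a prefactor of order $\ve^{2/3}$. For Problem~2, the only earlier approach known to us is the multi-scale analysis of \cite{DG1}. Damanik, Goldstein and Luki\'c \cite{DGL} carried it over to periodic approximants, uniformly in the period.

We also approximate by periodic potentials, and we measure their frequencies by the quotient length of \cite{DGL}. The new ingredient is an inverse estimate for Hill operators with absolute constants. Let
\begin{equation}\label{eq:1g}
g_\xi = \{ z \in \IR : \sgn z = \sgn \xi, \ E_0 + z^2 \in G(\xi) \}
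\end{equation}
be the closed gaps in the variable $z = \pm\sqrt{E - E_0}$.

\begin{thmc}
Let $V$ be real, continuous and $T$-periodic, with Fourier series $\sum_{\xi \in \La} \hat V(\xi) e^{i\xi x}$, $\La = \frac{2\pi}{T}\IZ$. Let $h : \La \setminus \{0\} \to [1,\infty)$ and $w : \La \to [1,\infty)$ be even functions such that $w(0) = 1$, $w(\xi + \xi') \le w(\xi) w(\xi')$, and
\begin{equation}\label{eq:1sep}
\dist(g_\xi, g_{\xi'}) \ge \frac{1}{h(\xi) h(\xi')} \qquad \text{for distinct } \xi, \xi' \in \La \setminus \{0\}.
\end{equation}
If $S := \sum_{\xi \ne 0} h(\xi)^4 w(\xi) |g_\xi| \le 1/16$, then
\[
\sum_{\xi \ne 0} w(\xi) \frac{|\hat V(\xi)|}{|\xi|} \le 16 S .
\]
\end{thmc}

Here is the idea of the proof. The periodic factor of a suitably normalized Floquet solution is analytic in $z$ off the intervals $g_\xi$, so it is a sum of Cauchy integrals over them. The densities obey a linear equation in which $x$ appears only through the factors $e^{-i\xi x}$. Hence the Neumann series for this equation is already a Fourier series. The only small denominators are the distances between gaps. By \eqref{eq:1sep}, each of them splits into two factors, and \emph{each factor is absorbed by the length of its own gap}. The small denominators therefore do not accumulate, and no induction on scales is needed.

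The linear equation is a form of the Riemann--Hilbert problem for the Baker--Akhiezer function. Such problems were used by Trogdon and Deconinck \cite{TD} to compute finite-gap potentials, and by McLaughlin and Nabelek \cite{MN} to prove uniqueness theorems for Hill operators. Cauchy integrals with Chebyshev weights over the gaps appear in the numerical work \cite{BNT}.

To apply Theorem~C we need the gaps to be polynomially separated. We get this, together with the direct estimate, from a short version of Eliasson's scheme, whose ideas are known. Resonances are removed by rotations as in \cite{MP, El}. All non-resonant terms are eliminated at once as in Hou and You \cite{HY}. The gap is controlled by the last resonance as in \cite{LYZZ}. A KAM scheme for general subadditive lengths appears in \cite{WY}. We let the scheme converge only geometrically, and we pass from the growth of solutions to the length of a gap by Shnol's argument \cite{Sh}, which produces the constant $2$.

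The paper is organized as follows. Section~\ref{sec.2} proves Theorem~C, and Section~\ref{sec.3} develops the reduction scheme. These two sections are independent. Section~\ref{sec.4} applies the scheme to the Schr\"odinger equation, and Section~\ref{sec.5} proves Theorems~A and~B.

\section{A Linear Integral Equation on the Gaps of a Hill Operator}\label{sec.2}

In this section the assumptions of Theorem~C are in force. In particular, $\sum_\xi |g_\xi| \le 1$. Adding a constant to $V$, we may assume that $E_0 = 0$. Set
\[
\La' = \{ \xi \in \La \setminus \{0\} : |g_\xi| > 0 \}, \qquad \Omega = \IC \setminus \bigcup_{\xi \in \La'} g_\xi .
\]
Let $s(x,z)$ solve $-s'' + Vs = z^2 s$ with $s(0,z) = 0$, $s'(0,z) = 1$, and let $\Delta(z)$ be half the trace of the monodromy matrix of this equation. Both are even entire functions of $z$. The following facts are classical; see \cite{MW, MO}.

\begin{itemize}
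\item[(F1)] The function $1 - \Delta^2$ has simple zeros at the endpoints of the intervals $g_\xi$, $\xi \in \La'$. It has double zeros at $z = 0$ and at the remaining, collapsed, intervals $g_\xi$, and no other zeros. At a collapsed interval the monodromy matrix is $\pm I$.

\item[(F2)] Each $g_\xi$ contains a point $\mu_\xi$ with $s(T,\mu_\xi) = 0$.

\item[(F3)] The quasi-momentum $k(z)$ is odd and analytic in $\Omega$, and $\cos Tk = \Delta$. It extends continuously to the real axis from above and from below, and $k(t+i0) + k(t-i0) = \xi$ for $t \in g_\xi$.

\item[(F4)] The endpoints of $g_\xi$ are $\xi/2 + o(1)$ as $|\xi| \to \infty$. As $z \to \infty$ in the set $\mathcal{D} = \{ z : \dist(z, \frac{\pi}{T}\IZ) \ge \frac{\pi}{2T} \}$, one has for fixed real $x$,
\[
k(z) = z + O(|z|^{-1}), \qquad z s(x,z) = \sin zx + O\bigl(|z|^{-1} e^{|x \imm z|}\bigr).
\]
As $z \to \infty$ along the positive imaginary axis, one has for fixed $x < 0$,
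\[
k(z) = z - \frac{\hat V(0)}{2z} + o(|z|^{-1}), \qquad 2iz s(x,z) = e^{izx} \Bigl( 1 + \frac{1}{2iz} \int_0^x V + o(|z|^{-1}) \Bigr).
\]
\end{itemize}

Fix $0 < x < T$ and set
\begin{equation}\label{eq:2phi}
\phi(z) = \frac{z \bigl( e^{iTk(z)} s(x,z) - s(x-T,z) \bigr)}{\sin Tk(z)} \, e^{-ik(z)x}.
\end{equation}

\begin{lemma}\label{lem:2phi}
The function $\phi$ is analytic in $\Omega$, and $\phi(z) \to 1$ as $z \to \infty$ in $\mathcal{D}$. Along the positive imaginary axis,
\begin{equation}\label{eq:2limit}
\lim_{z \to \infty} z(\phi(z) - 1) = \frac{1}{2i} \int_0^x \bigl( V - \hat V(0) \bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sin^2 Tk = 1 - \Delta^2$, the zeros of $\sin Tk$ in $\Omega$ are simple, and they lie at $0$ and at the collapsed intervals. By (F1), the numerator in \eqref{eq:2phi} vanishes at these points.

If $k$ is replaced by $z$ and $zs(\cdot,z)$ by $\sin(z\,\cdot)$, then \eqref{eq:2phi} becomes identically $1$. In $\mathcal{D}$ one has $|\sin Tz| \ge \mathrm{const} \cdot e^{T|\imm z|}$, while both $|e^{i(T-x)z}| e^{x|\imm z|}$ and $|e^{-ixz}| e^{(T-x)|\imm z|}$ are at most $e^{T|\imm z|}$. Hence, by (F4), these replacements cause an error $O(|z|^{-1})$.

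On the positive imaginary axis, $\phi(z)$ equals $2izs(x-T,z) e^{ik(T-x)}$ up to an exponentially small error. By (F4), this is
\[
1 + \frac{1}{2iz} \int_0^{x-T} \bigl( V - \hat V(0) \bigr) + o(|z|^{-1}).
\]
The integral is $T$-periodic in its upper limit, and \eqref{eq:2limit} follows.
\end{proof}

We next study $\phi$ near one interval $g = g_\xi = [z_-,z_+]$, $\xi \in \La'$. Let $y(z)$ be the branch of $\sqrt{(z - z_-)(z - z_+)}$ that is analytic off $g$ and asymptotic to $z$ at infinity. Let $d\sigma_\xi(t) = dt/(\pi|y(t)|)$, which is a probability measure on $g$. If $F$ is analytic in a neighborhood of $g$, then collapsing the contour onto $g$ gives
\begin{equation}\label{eq:2collapse}
\frac{1}{2\pi i} \oint \frac{F(t)}{y(t)} \, dt = \int F \, d\sigma_\xi .
\end{equation}
Here and below $\oint$ is taken counterclockwise over a small contour around $g$. If $F$ is analytic near $g$, except possibly on $g$ itself, we define its \emph{regular part} by
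\[
[F](z) = \frac{1}{2\pi i} \oint \frac{F(t)}{t - z} \, dt, \qquad z \text{ inside the contour}.
\]
It is analytic across $g$. One has $[F] = F$ if $F$ is analytic across $g$, and $[F] = F(\infty)$ if $F$ is analytic in $(\IC \cup \{\infty\}) \setminus g$.

Let $f_\xi$ be the regular part of $\phi$ at $g_\xi$. Write $\check F(z) = F(-z)$. Since $g_{-\xi} = -g_\xi$, the regular part of $\check\phi$ at $g_\xi$ is $\check f_{-\xi}$. We use the norm $\|F\|_{C^1} = \sup|F| + \sup|F'|$.

\begin{lemma}\label{lem:2local}
Let $\xi \in \La'$.

$(1)$ There are functions $\alpha = \alpha_\xi$ and $\beta = \beta_\xi$, analytic in a neighborhood of $g_\xi$, such that
\begin{equation}\label{eq:2ab}
\phi = \alpha + \beta/y, \qquad e^{-i\xi x} \check\phi = -\alpha + \beta/y .
\end{equation}

$(2)$ One has $\beta(\mu_\xi) = \tau \alpha(\mu_\xi)$, where $|\tau| \le |g_\xi|$ and $\tau$ does not depend on $x$.

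$(3)$ There are linear maps $L_\xi^\pm : C^1(g_\xi) \to C(g_\xi)$, independent of $x$ and of norm at most $2|g_\xi|$, such that
\begin{equation}\label{eq:2beta}
\beta_\xi = L_\xi^+ f_\xi + e^{-i\xi x} L_\xi^- \check f_{-\xi} \qquad \text{on } g_\xi.
\end{equation}
\end{lemma}

\begin{proof}
$(1)$ Write $\phi = (Q + P) e^{-ikx}$, where
\[
P = iz s(x,z), \qquad Q = \frac{z \bigl( \Delta(z) s(x,z) - s(x-T,z) \bigr)}{\sin Tk(z)} .
\]
Since $P$ and $k$ are odd and $Q$ is even, $\check\phi = (Q - P) e^{ikx}$. Put $\tilde k = k - \xi/2$. Then \eqref{eq:2ab} holds with
\begin{equation}\label{eq:2abformula}
\alpha = e^{-i\xi x/2} \bigl( P \cos \tilde k x - iQ \sin \tilde k x \bigr), \qquad
\beta = e^{-i\xi x/2} \, y \bigl( Q \cos \tilde k x - iP \sin \tilde k x \bigr).
\end{equation}
By (F3), $\tilde k$ is bounded near $g$ and changes sign across $g$, as does $y$. So $\tilde k/y$ is analytic across the interior of $g$. It is $O(|z - z_\pm|^{-1/2})$ at the endpoints, which are therefore removable singularities. It follows that $\cos \tilde k x$, $y^{-1} \sin \tilde k x$ and $y^{-1} \sin Tk = \pm y^{-1} \sin T\tilde k$ are analytic near $g$. The last of these has no zeros on $g$, by (F1). Hence $yQ$ is analytic near $g$, and so are $\alpha$ and $\beta$.

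$(2)$ Let $\mu = \mu_\xi$. By (F2), $s(\cdot - T,\mu) = \varrho \, s(\cdot,\mu)$, where $\varrho$ is an eigenvalue of the monodromy matrix. Thus $(\Delta - \varrho)^2 = \Delta^2 - 1 = -\sin^2 Tk$ at $\mu$. If $\mu$ is an interior point of $g$, this gives $Q(\mu + i0) = \pm P(\mu)$ with a sign independent of $x$. Then \eqref{eq:2abformula} yields the claim with $\tau = \pm y(\mu + i0)$. If $\mu$ is an endpoint, then $\Delta(\mu) = \varrho$, so $yQ$ vanishes at $\mu$. Hence $\beta(\mu) = 0$, and we take $\tau = 0$.

$(3)$ Let $\chi = [\beta/y]$. Taking regular parts in \eqref{eq:2ab}, we get
\begin{equation}\label{eq:2chi}
\chi = \tfrac12 \bigl( f_\xi + e^{-i\xi x} \check f_{-\xi} \bigr), \qquad \alpha = \tfrac12 \bigl( f_\xi - e^{-i\xi x} \check f_{-\xi} \bigr).
\end{equation}
By Cauchy's formula, $\beta/y - \chi$ extends analytically to $\IC \setminus g$ and vanishes at infinity. So $\beta - y\chi$ is analytic in $(\IC \cup \{\infty\}) \setminus g$, and its regular part $\beta - [y\chi]$ is constant. Writing $y\chi = y^2\chi/y$ and using $[1/y] = 0$ and \eqref{eq:2collapse}, we find that $[y\chi] = J\chi$, where
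\[
(JF)(z) = \int \frac{(y^2F)(t) - (y^2F)(z)}{t - z} \, d\sigma_\xi(t).
\]
The constant is determined by part $(2)$:
\[
\beta = J\chi - (J\chi)(\mu) + \tau \alpha(\mu).
\]
In view of \eqref{eq:2chi}, this is \eqref{eq:2beta} with $L_\xi^\pm F = \frac12 \bigl( JF - (JF)(\mu) \pm \tau F(\mu) \bigr)$. The bound on the norms follows from $\sup_g |JF| \le \sup_g |(y^2F)'| \le |g| \, \|F\|_{C^1}$.
\end{proof}

\begin{lemma}\label{lem:2global}
One has $\sup_{\xi \in \La'} \|f_\xi\|_{C^1(g_\xi)} < \infty$. Moreover, with sums taken over $\La'$,
\begin{gather}
f_{\xi'}(z) = 1 + \sum_{\xi \ne \xi'} \int \frac{\beta_\xi(t)}{z - t} \, d\sigma_\xi(t), \qquad z \in g_{\xi'}, \label{eq:2f} \\
\frac{1}{2i} \int_0^x \bigl( V - \hat V(0) \bigr) = \sum_\xi \int \beta_\xi \, d\sigma_\xi . \label{eq:2trace}
\end{gather}
\end{lemma}

\begin{proof}
For large $|\xi|$, compute $f_\xi$ using the circle $|t - \xi/2| = \pi/(2T)$. This circle lies in $\mathcal{D}$, so $|\phi| \le 2$ on it, and its distance from $g_\xi$ is at least $\pi/(4T)$. This proves the first claim. By \eqref{eq:2beta}, it follows that $\sum_\xi \sup_{g_\xi} |\beta_\xi| < \infty$.

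Apply Cauchy's formula to $\phi$ in the part of $\Omega$ inside the circle $|t| = (j + \frac12)\pi/T$, and let the integer $j$ tend to infinity. By Lemma~\ref{lem:2phi}, the contribution of the circle tends to $1$. The contributions of the intervals $g_\xi$ are given by \eqref{eq:2ab} and \eqref{eq:2collapse}. We obtain
\[
\phi(z) = 1 + \sum_\xi \int \frac{\beta_\xi(t)}{z - t} \, d\sigma_\xi(t), \qquad z \in \Omega.
\]
Taking the regular part at $g_{\xi'}$ gives \eqref{eq:2f}. Comparing with \eqref{eq:2limit} gives \eqref{eq:2trace}, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\cX$ be the Banach space of families $F = (F_\xi)_{\xi \in \La'}$, $F_\xi \in C^1(g_\xi)$, with
\[
\|F\| = \sup_\xi h(\xi)^{-2} \|F_\xi\|_{C^1} < \infty .
\]
It contains $f = (f_\xi)$, and the constant family $\mathbf{1}$ has norm at most $1$. For a function $A(x) = \sum_{\xi \in \La} A_\xi e^{i\xi x}$ with operator, vector or scalar values, put $\|A\|_w = \sum_\xi w(\xi) \|A_\xi\|$. This norm is submultiplicative.

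Define $B_\xi(x) : \cX \to C(g_\xi)$ and $I_\xi : C(g_\xi) \to \cX$ by
\[
B_\xi(x) F = L_\xi^+ F_\xi + e^{-i\xi x} L_\xi^- \check F_{-\xi}, \qquad
(I_\xi \beta)_{\xi'}(z) = \int \frac{\beta(t)}{z - t} \, d\sigma_\xi(t) \quad (\xi' \ne \xi),
\]
and $(I_\xi\beta)_\xi = 0$. By Lemma~\ref{lem:2local} and \eqref{eq:1sep},
\[
\|B_\xi\|_w \le 4 h(\xi)^2 w(\xi) |g_\xi|, \qquad \|I_\xi\| \le 2h(\xi)^2 .
\]
Hence the operator $K(x) = \sum_\xi I_\xi B_\xi(x)$ and the functional $M(x)F = \sum_\xi \int B_\xi(x) F \, d\sigma_\xi$ obey
\[
\|K\|_w \le 8S \le \tfrac12, \qquad \|M\|_w \le 4S .
\]
Equations \eqref{eq:2beta} and \eqref{eq:2f} say that $f = \mathbf{1} + K(x) f$. Solving this equation and inserting the result in \eqref{eq:2trace}, we get
\[
\frac{1}{2i} \int_0^x \bigl( V - \hat V(0) \bigr) = \sum_{n \ge 0} M(x) K(x)^n \mathbf{1}, \qquad 0 < x < T.
\]
The right-hand side has $\|\cdot\|_w$-norm at most $8S$. The Fourier coefficient of the left-hand side at $\xi \ne 0$ is $-\hat V(\xi)/(2\xi)$. The theorem follows.
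\end{proof}

\section{A Reduction Scheme for Linear Systems with Diophantine Frequencies}\label{sec.3}

We treat periodic and quasi-periodic coefficients together. Let $\tilde\omega \in \IR^\nu$ be a nonzero vector, whose components may be rationally dependent. Set
\[
\La = \{ 2\pi m\tilde\omega : m \in \zv \}, \qquad \ell(\xi) = \min \{ |m| : 2\pi m\tilde\omega = \xi \}.
\]
The length $\ell$ is even and subadditive. In this section and the next we assume that, for some $a, b > 0$,
\begin{equation}\label{eq:3dioph}
|\xi| \ge a \, \ell(\xi)^{-b}, \qquad \xi \in \La \setminus \{0\}.
\end{equation}
For $p(x) = \sum_{\xi \in \La} \hat p(\xi) e^{i\xi x}$ and $r \ge 0$, put $\|p\|_r = \sum_\xi |\hat p(\xi)| e^{r\ell(\xi)}$.

We identify $\IR^2$ with $\IC$ and write $F = (p,q)$ for the real-linear map $Fu = pu + q\bar u$. Its operator norm is $|p| + |q|$. If $p$ and $q$ are functions as above, we put $\|F\|_r = \|p\|_r + \|q\|_r$. This norm is submultiplicative under composition.

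\begin{defi}
An \emph{$(r,\delta)$-system} is an equation
\begin{equation}\label{eq:3system}
u' = i\theta u + F(x) u, \qquad \theta \in \IR, \quad F = (p,q), \quad \|F\|_r \le \delta,
\end{equation}
for which $\int_0^x \Ree p$ is bounded. A linear system in $\IC$ \emph{has rotation number} $\rho$ if $x^{-1} \arg u(x) \to \rho$ as $x \to \infty$ for all its nonzero solutions.
\end{defi}

The trace of $F$ is $2\Ree p$. By Liouville's formula, the boundedness of $\int_0^x \Ree p$ is therefore preserved by substitutions $u = B(x)v$ with $B$ and $B^{-1}$ bounded. It implies $\Ree \hat p(0) = 0$. Taking real and imaginary parts of $u'/u$, we see that
\begin{equation}\label{eq:3basic}
u(x) = O\bigl( e^{\|q\|_0 |x|} \bigr), \qquad |(\arg u)' - \theta| \le \sup_x \|F(x)\| .
\end{equation}
The second inequality holds for any bounded continuous $F$.

\begin{lemma}\label{lem:3elim}
Consider an $(r,\delta)$-system and let $\eta \ge 20\delta$. Let $\Pi$ be the projection that keeps in $(p,q)$ the frequencies $|\xi| < \eta$ of $p$ and the frequencies $|\xi - 2\theta| < \eta$ of $q$. There is a substitution $u = (1+Y)v$ with $\|Y\|_r \le 1/10$ which leads to $v' = i\theta v + Rv$, where
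\[
R = \Pi R, \qquad \|R\|_r \le 2\delta, \qquad \|R - \Pi F\|_r \le 6\delta^2/\eta .
\]
\end{lemma}

\begin{proof}
Set $\cL(p,q) = (p', q' - 2i\theta q)$. The substitution leads to the stated equation exactly when $\cL Y + R = F + FY - YR$. On the kernel of $\Pi$, the operator $\cL$ has an inverse of norm at most $1/\eta$. We look for $Y = \cL^{-1}(1 - \Pi) Z$ and $R = \Pi Z$. Then $Y$ is continuously differentiable, and the equation reads
\[
Z = F + FY - YR .
\]
On the ball $\|Z\|_r \le 2\delta$, the term $FY - YR$ has norm at most $6\delta^2/\eta < \delta$ and Lipschitz constant at most $5\delta/\eta < 1$. The contraction principle gives a solution with the stated bounds.
\end{proof}

Set $N = N(\delta) = (a/(40\delta))^{1/(3b)}$. By \eqref{eq:3dioph},
\begin{equation}\label{eq:3far}
\xi \in \La, \quad 0 < |\xi| \le 40\delta \quad \Longrightarrow \quad \ell(\xi) \ge N^3 .
\end{equation}
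We call $\zeta \in \La$ a \emph{resonance} of the $(r,\delta)$-system \eqref{eq:3system} if $|\zeta - 2\theta| < 20\delta$ and $\ell(\zeta) < N^2$. If $N \ge 2$, there is at most one resonance, by \eqref{eq:3far}.

\begin{lemma}\label{lem:3step}
Consider an $(r,\delta)$-system with $N \ge 4$ and $e^{-rN} \le 1/1600$. Let $\zeta$ be its resonance, and put $\zeta = 0$ if it has none. Set $r_+ = r(1 - 2/N)$.

$(1)$ There is a substitution $u = B(x) u_+$ with $B$ and $B^{-1}$ bounded,
\[
\|B(x)\| \, \|B(x)^{-1}\| \le 2^7, \qquad \arg u = \arg u_+ + \zeta x/2 + O(1),
\]
which leads either to an $(r_+,\delta/2)$-system or to a \emph{terminal system}
\begin{equation}\label{eq:3terminal}
u_+' = is \bar u_+ + F_+ u_+, \qquad s \in \IR, \quad |s| > \delta/4, \quad \|F_+\|_0 \le \delta/8 .
\end{equation}

$(2)$ If there is a resonance, then all solutions are $O(e^{L|x|})$ with $L = 2\delta e^{-r\ell(\zeta)}$.
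\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:3elim} with $\eta = 20\delta$, and from now on write $R = (p,q)$. By \eqref{eq:3far}, the nonzero frequencies of $p$ have length at least $N^3$.

If there is no resonance, the frequencies of $q$ have length at least $N^2$. Absorb the purely imaginary constant $\hat p(0)$ into $i\theta$. The rest of $R$ has $\|\cdot\|_{r_+}$-norm at most $2\delta e^{-2rN} \le \delta/2$, so $B = 1 + Y$ will do.

Suppose now that $\zeta$ is a resonance. Every frequency $\xi \ne \zeta$ of $q$ obeys $\ell(\xi - \zeta) \ge N^3$, by \eqref{eq:3far}. In particular $\ell(\xi) \ge \ell(\zeta)$. Hence $\|q\|_0 \le 2\delta e^{-r\ell(\zeta)}$, and $(2)$ follows from \eqref{eq:3basic}.

The substitution $v = e^{i\zeta x/2} \tilde v$ replaces $\theta$ by $\theta - \zeta/2$ and $q$ by $e^{-i\zeta x} q$. For the frequencies $\xi \ne \zeta$ of $q$,
\[
r_+ \ell(\xi - \zeta) \le r\ell(\xi - \zeta) - 2rN^2 \le r\ell(\xi) - rN^2 .
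\]
Thus the new coefficient is the sum of a term of $\|\cdot\|_{r_+}$-norm at most $2\delta e^{-rN}$ and a constant $(i\alpha,\beta)$, where
\[
\alpha = \theta - \zeta/2 + \imm \hat p(0), \qquad \beta = \hat q(\zeta), \qquad |\alpha| + |\beta| \le 12\delta .
\]
After a constant rotation of $\IC$, we may assume that $\beta = i\beta'$ with $\beta'$ real and $\alpha\beta' \le 0$. As a real matrix, the constant is then
\[
\begin{pmatrix} 0 & s_1 \\ s_2 & 0 \end{pmatrix}, \qquad s_1 = \beta' - \alpha, \quad s_2 = \beta' + \alpha, \quad |s_2| \le |s_1| \le 12\delta .
\]
Conjugate by $\diag(d,1)$, where $d = \min(100, |s_1/s_2|^{1/2})$, and $d = 100$ if $s_2 = 0$. The entries become $s := s_1/d$ and $s_2 d$, with $|s_2 d| \le |s|$. The non-constant term now has norm at most $200\delta e^{-rN} \le \delta/8$.

If $|s| \le \delta/4$, we include the constant in the perturbation and obtain an $(r_+,\delta/2)$-system with $\theta = 0$. Otherwise $d < 100$, so that $s_2 d = \pm s$. With the minus sign the constant is multiplication by $-is$, and we have an $(r_+,\delta/2)$-system with $\theta = -s$. With the plus sign we have \eqref{eq:3terminal}.

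The substitutions used have total condition number at most $\frac{11}{9} \cdot 100 < 2^7$. Apart from $e^{i\zeta x/2}$, each of them changes the argument by a bounded amount.
\end{proof}

\begin{prop}\label{prop:3}
Let $r > 0$ and $0 < \sigma \le 1/4$. There is $\delta_* = \delta_*(r,\sigma,a,b) \in (0,1/2]$ such that the following holds for every $(r,\delta)$-system with $0 < \delta \le \delta_*$ and with rotation number $\rho$.

$(1)$ Add to $F$ a continuous term of supremum norm at most $\tau$, where $0 < \tau \le \delta/4$. If the new system has rotation number $\rho'$, then $|\rho - \rho'| \le 8\tau^{1/8}$.

$(2)$ If $2\rho = \xi \in \La \setminus \{0\}$, then all solutions are $O(e^{L|x|})$ with $L = 2\delta e^{-(1-3\sigma) r \ell(\xi)}$.
\end{prop}

\begin{proof}
Set $\delta_j = 2^{-j}\delta$, $N_j = N(\delta_j) = 2^{j/(3b)} N_0$, $r_0 = r$ and $r_{j+1} = r_j(1 - 2/N_j)$. Choose $\delta_*$ so small that
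\[
\sum_{j \ge 0} N_j^{-1} \le \sigma, \qquad e^{-rN_0/2} \le 1/1600 .
\]
Then $N_j \ge 4$ and $r_j \ge (1 - 2\sigma) r \ge r/2$. So we can apply Lemma~\ref{lem:3step} repeatedly, stopping if we reach a terminal system. The given system has index $0$, and the $j$-th system is either terminal or an $(r_j,\delta_j)$-system. In the second case let $\theta_j, \zeta_j$ be its values of $\theta, \zeta$. Put $\xi_0 = 0$ and $\xi_{j+1} = \xi_j + \zeta_j$. The $j$-th system has rotation number $\rho - \xi_j/2$. If it is not terminal, \eqref{eq:3basic} gives
\begin{equation}\label{eq:3rot}
|2\rho - \xi_j - 2\theta_j| \le 2\delta_j .
\end{equation}
If it is terminal, then the argument $\varphi$ of a solution obeys $|\varphi' - s\cos 2\varphi| \le \delta_j/4$ with $|s| > \delta_j/2$. So $\varphi'$ has one sign when $\varphi \in \pi\IZ$ and the opposite sign when $\varphi \in \frac{\pi}{2} + \pi\IZ$. Hence $\varphi$ is bounded and $2\rho = \xi_j$. This remains true if a term of norm at most $\delta_j/4$ is added to the terminal system.

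$(1)$ Choose $j \ge 0$ with $2^{-8j-10}\delta < \tau \le 2^{-8j-2}\delta$. Apply to the new system the substitutions constructed for the old one. After $n \le j$ steps, the added term has norm at most $2^{7n}\tau \le \delta_n/4$. If the $n$-th system is terminal for some $n \le j$, then $\rho = \rho' = \xi_n/2$. Otherwise, by \eqref{eq:3basic},
\[
|\rho - \rho'| \le 3\delta_j \le 3\delta \, (2^{10}\tau/\delta)^{1/8} \le 8\tau^{1/8}.
\]

$(2)$ Suppose that the $j$-th system has a resonance and that $\xi_{j+1} \ne \xi$. By \eqref{eq:3rot}, $|\xi - \xi_{j+1}| \le 22\delta_j$, so $\ell(\xi - \xi_{j+1}) \ge N_j^3$ by \eqref{eq:3far}. On the other hand, $\ell(\xi_{j+1}) \le \sum_{n \le j} N_n^2 \le \sigma N_j^3$. Therefore
\begin{equation}\label{eq:3lengths}
\ell(\xi_{j+1}) \le \sigma \ell(\xi - \xi_{j+1}), \qquad \ell(\xi) \ge (1 - \sigma) N_j^3 .
\end{equation}

We claim that $\xi_j = \xi$ for some $j$. If not, then no system is terminal, and by the second inequality in \eqref{eq:3lengths} only finitely many systems have a resonance. So $\xi - \xi_j$ is eventually constant. But then \eqref{eq:3rot} shows that $\xi - \xi_j$ is a resonance of the $j$-th system for all large $j$, a contradiction.

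Let $j$ be the first index with $\xi_{j+1} = \xi$. Then $\zeta_j = \xi - \xi_j$ is nonzero, so it is a resonance. We have $\ell(\xi_j) \le \sigma \ell(\zeta_j)$. Indeed, either $\xi_j = 0$, or we can apply the first inequality in \eqref{eq:3lengths} to the last earlier system with a resonance. Hence $\ell(\xi) \le (1 + \sigma)\ell(\zeta_j)$, and
\[
r_j \ell(\zeta_j) \ge \frac{1 - 2\sigma}{1 + \sigma} \, r \ell(\xi) \ge (1 - 3\sigma) r \ell(\xi).
\]
Part $(2)$ of Lemma~\ref{lem:3step} now gives the required bound for the solutions of the $j$-th system. The first $j$ substitutions are bounded, so it holds for the given system as well.
\end{proof}

\section{Lengths and Separation of the Gaps Associated with Small Periodic and Quasi-Periodic Potentials}\label{sec.4}

We keep the setting of Section~\ref{sec.3}. Let $V$ be a real potential with frequencies in $\La$ and $\|V\|_r \le \ve$. Then $|V| \le \ve$ and $|E_0| \le \ve$. For $E \ge -\ve$ set
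\[
\lambda = \sqrt{E + 2\ve} \ge \sqrt{\ve}.
\]
If $\psi$ is a real solution of $-\psi'' + V\psi = E\psi$, then $u = \psi - i\psi'/\lambda$ solves
\begin{equation}\label{eq:4system}
u' = i\lambda u - \frac{i}{2\lambda} (V + 2\ve)(u + \bar u).
\end{equation}
This is an $(r,\delta)$-system for every $\delta \ge 3\ve/\lambda$, and $3\ve/\lambda \le 3\sqrt{\ve}$. By \eqref{eq:1rho}, its rotation number is $\rho(E)$. In particular,
\begin{equation}\label{eq:4rho}
|\rho(E) - \lambda| \le 3\ve/\lambda .
\end{equation}

\begin{lemma}\label{lem:4shnol}
If the solutions of \eqref{eq:4system} are $O(e^{L|x|})$, then $\dist(E, \spec H) \le 2\lambda L + 3L^2$.
\end{lemma}

\begin{proof}
Let $t > L$, $X > 0$ and $\Phi(x) = t\sqrt{x^2 + X^2}$, so that $|\Phi'| \le t$ and $|\Phi''| \le t/X$. For a real nonzero solution $\psi$, the function $v = e^{-\Phi}\psi$ lies in the domain of $H$, and
\[
(H - E) v = 2\Phi' v' + \bigl( \Phi'' + (\Phi')^2 \bigr) v .
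\]
Pairing this with $v$ and integrating by parts gives
\[
\|v'\|_{L^2}^2 = \int \bigl( E - V + (\Phi')^2 \bigr) v^2 \le (\lambda + t)^2 \|v\|_{L^2}^2 .
\]
Hence $\|(H - E)v\|_{L^2} \le (2\lambda t + 3t^2 + t/X) \|v\|_{L^2}$. Let $X \to \infty$ and $t \to L$.
\end{proof}

\begin{prop}\label{prop:4}
Let $0 < r' < r$. There are $\ve_* > 0$ and $C_* \ge 1$, depending only on $r, r', a, b$, such that the following holds for $\|V\|_r \le \ve \le \ve_*$ and all distinct $\xi, \xi' \in \La \setminus \{0\}$.

$(1)$ One has $\gamma(\xi) \le 240 \, \ve \, e^{-r'\ell(\xi)}$.

$(2)$ If $\ell(\xi) \le m_0$, then $\gamma(\xi) \le 2|\hat V(\xi)| + o(\ve)$ as $\ve \to 0$. The error term depends only on $\ve, m_0, r, a, b$.

$(3)$ The intervals \eqref{eq:1g} obey
\[
\dist(g_\xi, g_{\xi'}) \ge C_*^{-1} \bigl( \ell(\xi)\ell(\xi') \bigr)^{-8b}, \qquad (1 + |\xi|) |g_\xi| \le C_* \ell(\xi)^{8b} \gamma(\xi).
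\]
\end{prop}

\begin{proof}
Choose $0 < \sigma \le 1/4$ with $(1 - 3\sigma) r \ge r'$. Let $\delta_*$ be as in Proposition~\ref{prop:3}, and set $\ve_* = (\delta_*/3)^2$. In $(1)$ and $(2)$ we may assume that $\xi > 0$. There we let $E$ be the midpoint of $G(\xi)$ and put $\delta = 3\ve/\lambda$. Then $2\rho(E) = \xi$ and $\gamma(\xi) \le 2\dist(E,\spec H)$.

$(1)$ By Proposition~\ref{prop:3}, Lemma~\ref{lem:4shnol} applies with $L = 6\ve\lambda^{-1} e^{-r'\ell(\xi)}$. Since $\lambda^2 \ge \ve$, we have $2\lambda L + 3L^2 \le 120 \, \ve \, e^{-r'\ell(\xi)}$.

$(2)$ Since $\xi \ge a m_0^{-b}$, \eqref{eq:4rho} gives $\lambda \ge a m_0^{-b}/4$ for small $\ve$. So $\delta = O(\ve)$, and we may apply Lemma~\ref{lem:3elim} to \eqref{eq:4system} with $\eta = \sqrt{\ve}$. We have $|\xi - 2\lambda| \le 2\delta < \eta$. By \eqref{eq:3dioph}, every other frequency within $\eta$ of $2\lambda$ has length at least $n := (a/(2\eta))^{1/b} - m_0$, which tends to infinity as $\ve \to 0$. By Lemma~\ref{lem:3elim} and \eqref{eq:3basic}, the solutions are therefore $O(e^{L|x|})$ with
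\[
L = \frac{|\hat V(\xi)| + 3\ve e^{-rn}}{2\lambda} + \frac{6\delta^2}{\eta} .
\]
Here $2\lambda L = |\hat V(\xi)| + 3\ve e^{-rn} + 108\ve^{3/2}/\lambda$ and $L = O(\ve)$. The claim follows from Lemma~\ref{lem:4shnol}.

$(3)$ The statement does not involve $\ve$, so we take $\ve = \ve_*$ and $\delta = \delta_*$. The function $\tilde\rho(z) = \sgn(z) \rho(E_0 + z^2)$ is odd, and it equals $\xi/2$ on $g_\xi$.

Let $0 \le z' < z$ and $E = E_0 + z^2$, so that $\lambda \ge z$. If we change the energy to $E_0 + z'^2$ but keep $\lambda$ in the definition of $u$, then \eqref{eq:4system} acquires a term of norm $(z^2 - z'^2)/\lambda \le 2(z - z')$. By Proposition~\ref{prop:3}, $|\tilde\rho(z) - \tilde\rho(z')| \le 9|z - z'|^{1/8}$ provided $|z - z'| \le \delta_*/8$. Since $\tilde\rho$ is odd, the same holds for $z, z'$ of arbitrary signs, with $18$ in place of $9$. Together with \eqref{eq:3dioph}, this gives
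\begin{equation}\label{eq:4dist}
\dist(g_\xi, g_{\xi'}) \ge \min \Bigl( \frac{\delta_*}{8}, \Bigl( \frac{|\xi - \xi'|}{36} \Bigr)^8 \Bigr) \ge c_* \ell(\xi - \xi')^{-8b},
\end{equation}
where $c_* = \min(\delta_*/8, (a/36)^8)$. The first claim follows, because $\ell(\xi - \xi') \le 2\ell(\xi)\ell(\xi')$.

For the second claim, let $\xi > 0$ and let $z$ be the midpoint of $g_\xi$. Then $\gamma(\xi) = 2z|g_\xi|$. By \eqref{eq:4rho}, $\xi/2 \le z + \sqrt{3\ve_*} + \delta_* \le z + 1$. Hence
\[
(1 + \xi)|g_\xi| \le \Bigl( 1 + \frac{3}{2z} \Bigr) \gamma(\xi).
\]
Finally, $2z \ge \dist(g_\xi, g_{-\xi}) \ge c_* (2\ell(\xi))^{-8b}$ by \eqref{eq:4dist}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec.5}

We return to the potential \eqref{eq:1V}.

\begin{proof}[Proof of part $(1)$ of Theorem~A]
Take $\tilde\omega = \omega$ in Section~\ref{sec.3}. Then $\ell(2\pi m\omega) = |m|$, and \eqref{eq:3dioph} holds with $a = a_0$, $b = b_0$. Fix $r, r'$ with $\kappa_1 < r' < r < \kappa_0$. We have $\|V\|_r \le C_1\ve$ with $C_1 = \sum_m e^{-(\kappa_0 - r)|m|}$, so for small $\ve$ we can apply Proposition~\ref{prop:4} with $C_1\ve$ in place of $\ve$. Its first part gives
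\[
\gamma_m \le 240 \, C_1 \ve e^{-r'|m|} \le 2\ve e^{-\kappa_1|m|} \qquad \text{for } |m| > m_0,
\]
where $m_0$ depends only on $\kappa_0, \kappa_1, \nu$. For $0 < |m| \le m_0$, its second part gives $\gamma_m \le 2\ve e^{-\kappa_0|m|} + o(\ve)$. This is at most $2\ve e^{-\kappa_1|m|}$ once $\ve$ is small enough.
\end{proof}

For part $(2)$ we use periodic approximants. For each large integer $j$, choose $\omega^{(j)} \in j^{-1}\zv$ whose components differ from those of $\omega$ by at most $1/j$. Set
\[
\xi_{j,m} = 2\pi m\omega^{(j)}, \qquad V_j(x) = \sum_{m \ne 0} c(m) e^{i\xi_{j,m} x}.
\]
Let $\La_j$ and $\ell_j$ be the group and the length associated with $\tilde\omega = \omega^{(j)}$. The group $\La_j$ is a nontrivial subgroup of $\frac{2\pi}{j}\IZ$. So it has the form $\frac{2\pi}{T_j}\IZ$, and $V_j$ is $T_j$-periodic. Write $\rho^{(j)}$ and $\gamma^{(j)}(\xi)$ for the rotation number and the gap lengths of $V_j$.

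\begin{lemma}\label{lem:5approx}
$(1)$ Each $\La_j$ obeys \eqref{eq:3dioph} with $a = a_0$ and $b = b_0 + 1$.

$(2)$ For each $n$ and all large $j$, the map $m \mapsto \xi_{j,m}$ is a bijection from $\{ |m| \le n \}$ onto $\{ \ell_j \le n \}$, and $\ell_j(\xi_{j,m}) = |m|$ for $|m| \le n$. For each $m \ne 0$, one has $\hat V_j(\xi_{j,m}) \to c(m)$.

$(3)$ For each $m \ne 0$, one has $\limsup_j \gamma^{(j)}(\xi_{j,m}) \le \gamma_m$.
\end{lemma}

\begin{proof}
$(1)$ Let $m\omega^{(j)} \ne 0$. If $|m|/j \le \frac12 a_0|m|^{-b_0}$, then $|m\omega^{(j)}| \ge \frac12 a_0|m|^{-b_0}$ by \eqref{eq:1dioph}. Otherwise $|m\omega^{(j)}| \ge 1/j > \frac12 a_0|m|^{-b_0-1}$.

$(2)$ The numbers $m\omega$, $|m| \le n$, are distinct. For large $j$, so are the numbers $m\omega^{(j)}$, and the first claim follows. It implies that $|\hat V_j(\xi_{j,m}) - c(m)| \le \sum_{|m'| > n} |c(m')|$ for $0 < |m| \le n$ and large $j$. This gives the second claim.

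$(3)$ Fix $E$ and $\eta > 0$, and let $U(\vartheta) = \sum_m c(m) e^{2\pi i m\vartheta}$, $\vartheta \in \IR^\nu/\zv$. Since the convergence in \eqref{eq:1rho} is uniform, there is $X > 0$ with the following property. For every potential $U(\vartheta + x\omega)$ and every real nonzero solution, the increment of $\arg(\psi - i\psi')$ over $[0,X]$ is within $\eta X$ of $\rho(E) X$. By continuous dependence on the potential, the same is true for $U(\vartheta + x\omega^{(j)})$ when $j$ is large, with $2\eta$ in place of $\eta$. Adding the increments over consecutive intervals of length $X$, we get $|\rho^{(j)}(E) - \rho(E)| \le 2\eta$. Thus $\rho^{(j)} \to \rho$ pointwise.

Now let $(E',E'')$ be any bounded open interval containing $G(2\pi m\omega)$. Then $\rho(E') < \pi|m\omega| < \rho(E'')$. For large $j$ it follows that $2\rho^{(j)}(E') < |\xi_{j,m}| < 2\rho^{(j)}(E'')$, and so $\gamma^{(j)}(\xi_{j,m}) \le E'' - E'$.
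\end{proof}

\begin{proof}[Proof of part $(2)$ of Theorem~A]
Let $\ve_*$ and $C_*$ be given by Proposition~\ref{prop:4} for
\[
r = \kappa_0/2, \qquad r' = \kappa_0/4, \qquad a = a_0, \qquad b = b_0 + 1 .
\]
Put $\ve_2 = \ve_* / \sum_m e^{-\kappa_0|m|/2}$ and $C_0 = 17C_*^5$. Since $\ell_j(\xi_{j,m}) \le |m|$, we have $\|V_j\|_r \le \ve_*$ for $\ve \le \ve_2$. So Proposition~\ref{prop:4} applies to every $V_j$.

Fix an integer $M \ge 1$, and define on $\La_j$
\[
h(\xi) = C_* \ell_j(\xi)^{8b}, \qquad w(\xi) = (1 + |\xi|) \, e^{\kappa \min(\ell_j(\xi), M)} .
\]
The weight $w$ is submultiplicative. By part $(3)$ of Proposition~\ref{prop:4}, condition \eqref{eq:1sep} holds, and the sum $S = S_j$ of Theorem~C obeys
\[
S_j \le C_*^5 \sum_{\xi \in \La_j \setminus \{0\}} \ell_j(\xi)^{b_1} e^{\kappa \min(\ell_j(\xi), M)} \gamma^{(j)}(\xi).
\]
By part $(1)$ of that proposition, the terms with $\ell_j(\xi) > n$ contribute at most
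\[
240 \, C_*^5 \ve_* e^{\kappa M} \sum_{|m| > n} |m|^{b_1} e^{-r'|m|} .
\]
This bound does not depend on $j$ and tends to $0$ as $n \to \infty$. Lemma~\ref{lem:5approx} applies to the finitely many other terms. Hence
\[
\limsup_j S_j \le C_*^5 \Gamma \le 1/17 .
\]
So for large $j$, Theorem~C applies to $V_j$. Since $w(\xi)/|\xi| \ge e^{\kappa\min(\ell_j(\xi),M)}$, it gives
\[
\sum_{0 < |m| \le M} e^{\kappa|m|} |\hat V_j(\xi_{j,m})| \le 16 S_j .
\]
Letting first $j \to \infty$ and then $M \to \infty$, we obtain $\sum_{m \ne 0} e^{\kappa|m|}|c(m)| \le 16C_*^5\Gamma \le C_0\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Take $\kappa_1 = \kappa_0/2$ and $\ve_0 = \min(\ve_1,\ve_2)$ in Theorem~A. Then part $(1)$ is immediate. For part $(2)$, set
\[
C_2 = \sum_{m \ne 0} |m|^{b_1} e^{-\kappa_0|m|/2}, \qquad \ve^{(0)} = (1 + C_0C_2)^{-2},
\]
and apply part $(2)$ of Theorem~A with $\kappa/2$ in place of $\kappa$. Since $\kappa \ge \kappa_0$, the assumption on the gaps gives $\Gamma \le C_2\ve' \le C_0^{-1}$. Therefore
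\[
e^{\kappa|m|/2} |c(m)| \le C_0C_2\ve' \le (\ve')^{1/2}
\]
for all $m \ne 0$.
\end{proof}

\begin{thebibliography}{BDGL}

\bibitem[BNT]{BNT} D.~Bilman, P.~Nabelek, T.~Trogdon, \textit{Computation of large-genus solutions of the Korteweg--de Vries equation}, Phys. D \textbf{449} (2023), 133715.

\bibitem[BDGL]{BDGL} I.~Binder, D.~Damanik, M.~Goldstein, M.~Luki\'c, \textit{Comb domains of Schr\"odinger operators with small quasi-periodic potentials}, J. Spectr. Theory \textbf{16} (2026), 1143--1196.

\bibitem[DG1]{DG1} D.~Damanik, M.~Goldstein, \textit{On the inverse spectral problem for the quasi-periodic Schr\"odinger equation}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119} (2014), 217--401.

\bibitem[DG2]{DG2} D.~Damanik, M.~Goldstein, \textit{On the existence and uniqueness of global solutions for the KdV equation with quasi-periodic initial data}, J. Amer. Math. Soc. \textbf{29} (2016), 825--856.

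\bibitem[DGL]{DGL} D.~Damanik, M.~Goldstein, M.~Luki\'c, \textit{The isospectral torus of quasi-periodic Schr\"odinger operators via periodic approximations}, Invent. Math. \textbf{207} (2017), 895--980.

\bibitem[DS]{DS} E.~I.~Dinaburg, Ya.~G.~Sinai, \textit{The one-dimensional Schr\"odinger equation with a quasiperiodic potential}, Funct. Anal. Appl. \textbf{9} (1975), 279--289.

\bibitem[DM]{DM} P.~Djakov, B.~Mityagin, \textit{Instability zones of periodic $1$-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys \textbf{61} (2006), 663--766.

\bibitem[El]{El} L.~H.~Eliasson, \textit{Floquet solutions for the $1$-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{146} (1992), 447--482.

\bibitem[HA]{HA} S.~Hadj Amor, \textit{H\"older continuity of the rotation number for quasi-periodic co-cycles in $SL(2,\IR)$}, Comm. Math. Phys. \textbf{287} (2009), 565--588.

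\bibitem[HY]{HY} X.~Hou, J.~You, \textit{Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems}, Invent. Math. \textbf{190} (2012), 209--260.

\bibitem[JM]{JM} R.~Johnson, J.~Moser, \textit{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem[LYZZ]{LYZZ} M.~Leguil, J.~You, Z.~Zhao, Q.~Zhou, \textit{Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators}, arXiv:1712.04700.

\bibitem[MW]{MW} W.~Magnus, S.~Winkler, \textit{Hill's Equation}, Interscience, New York, 1966.

\bibitem[MO]{MO} V.~A.~Marchenko, I.~V.~Ostrovskii, \textit{A characterization of the spectrum of Hill's operator}, Math. USSR-Sb. \textbf{26} (1975), 493--554.

\bibitem[MN]{MN} K.~T-R~McLaughlin, P.~V.~Nabelek, \textit{A Riemann--Hilbert problem approach to periodic infinite gap Hill's operators and the Korteweg--de Vries equation}, arXiv:1810.07818.

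\bibitem[MP]{MP} J.~Moser, J.~P\"oschel, \textit{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. \textbf{59} (1984), 39--85.

\bibitem[Po]{Po} J.~P\"oschel, \textit{Hill's potentials in weighted Sobolev spaces and their spectral gaps}, Math. Ann. \textbf{349} (2011), 433--458.

\bibitem[Sh]{Sh} \`E.~\`E.~Shnol', \textit{On the behavior of the eigenfunctions of Schr\"odinger's equation}, Mat. Sb. \textbf{42} (1957), 273--286.

\bibitem[TD]{TD} T.~Trogdon, B.~Deconinck, \textit{A Riemann--Hilbert problem for the finite-genus solutions of the KdV equation and its numerical solution}, Phys. D \textbf{251} (2013), 1--18.

\bibitem[Tr]{Tr} E.~Trubowitz, \textit{The inverse problem for periodic potentials}, Comm. Pure Appl. Math. \textbf{30} (1977), 321--337.

\bibitem[WY]{WY} X.~Wang, J.~You, \textit{Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.

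\end{thebibliography}

\end{document}
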